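# From Stein identities to edge universality for random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein identities are used to prove a Cramér-type comparison theorem for the largest eigenvalue of a real symmetric random matrix with independent sub-Gaussian entries and a banded variance profile. If every variance is at most $1/W$, the largest eigenvalue has the law of its Gaussian counterpart to precision $(\log N)^6/W$, with an error that is relative rather than absolute. The entries need not be symmetrically distributed, and $W$ may be as small as $(\log N)^6$. A joint version for the top eigenvalues is also proved. The results apply to band matrices in dimensions one, two and three. In particular, the Tracy–Widom law for bandwidths much larger than $N^{5/6}$ holds for every sub-Gaussian entry distribution.

## 1. Introduction

The spectral edge of a random band matrix was first described by Sodin (2010). Let $H$ be a symmetric matrix indexed by $\mathbb Z/N\mathbb Z$, with $H_{ij}=(2b)^{-1/2}\xi_{ij}$ when the distance from $i$ to $j$ lies in $[1,b]$, and $H_{ij}=0$ otherwise. Here $2b<N$. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues. When the $\xi_{ij}$, $i<j$, are independent uniform signs, Sodin proved that for each fixed $k$,
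$$
N^{2/3}(\lambda_1-2,\dots,\lambda_k-2)\Rightarrow(\chi_1,\dots,\chi_k)\qquad\text{if } b/N^{5/6}\to\infty. \tag{1.1}
$$
The $\chi_j$ are the top points of the GOE Airy process, and $\chi_1$ has the Tracy–Widom law. The threshold $N^{5/6}$ is sharp. For narrower bands the natural scale of the edge is $b^{-4/5}$.

For Wigner matrices, the edge statistics do not depend on the law of the entries. Soshnikov (1999) proved this for symmetric laws by the moment method. Symmetry was later removed by comparison arguments; see Tao and Vu (2010), Erdős, Yau and Yin (2012) and Lee and Yin (2014). Those arguments rest on local semicircle laws, as do the convergence rate of Schnelli and Xu (2022) and the tail bounds of Erdős and Xu (2023).

For band matrices, Liu and Zou (2023, 2025) extended (1.1) to higher dimensions, general variance profiles and symmetric sub-Gaussian laws. Yang and Yin (2025) analyzed the edge for Gaussian entries by resolvent methods. Erdős and Riabov (2025) allow general entries but work in the bulk. The universality principle of Brailovskaya and van Handel (2024) needs no symmetry, but its precision here is about $b^{-1/6}$, far coarser than the edge scale. To our knowledge, (1.1) has remained open for skewed entries, such as centered Bernoulli variables. We also know of no comparison at the edge scale that covers general entries and all bandwidths down to a power of $\log N$.

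In this paper we settle both questions. Our starting point is the argument of Chen, Fang and Shao (2013), who apply a Stein identity twice. Applied to an exponential function, it gives a differential inequality for the moment generating function. Applied next to the function of interest, it gives error terms that can be bounded relative to the size of the tail. We run this scheme along a path from a Gaussian matrix to $H$. Two further ingredients are needed. One is a bound on the resolvent just above the largest eigenvalue, valid under exponential tilting, which takes the place of a local law. The other is an interpolation of random signs that cancels the third moments.

Section 2 sets out the Stein identities and the two interpolations. Section 3 states the general theorems, and Section 4 applies them to band matrices. Section 5 contains the preliminary lemmas and Section 6 the proofs.

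## 2. Stein identities and two interpolations

Let $S$ be a symmetric $N\times N$ matrix with
$$
0\le S_{ij}\le 1/W,\qquad \sum_j S_{ij}=1. \tag{2.1}
$$
Note that $W\le N$. Let $H$ be the symmetric matrix with entries $H_{ij}=\sqrt{S_{ij}}\,\xi_{ij}$, where the $\xi_{ij}$, $i\le j$, are independent and
$$
E\xi_{ij}=0,\qquad E\xi_{ij}^2=1,\qquad Ee^{\xi_{ij}^2/K^2}\le 2. \tag{2.2}
$$
Let $G$ be the corresponding matrix with standard normal variables $\zeta_{ij}$ in place of the $\xi_{ij}$. For $\alpha=(i,j)$, write $\partial_\alpha$ for the derivative in the entry $H_{ij}=H_{ji}$. In this section $F$ is a smooth function of the eigenvalues whose derivatives grow at most exponentially.

Let $\xi$ satisfy (2.2). The zero-biased variable $\xi^*$ of Goldstein and Reinert (1997) satisfies the Stein identity
$$
E\,\xi f(\xi)=Ef'(\xi^*). \tag{2.3}
$$
It is the product of a uniform variable on $[0,1]$ and an independent square-biased version of $\xi$. If $\xi$ is symmetric, so is $\xi^*$.

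We use two related consequences of Taylor's formula. For any centered $X$,
$$
Ef(X)-f(0)=E\Big[X^2\int_0^1(1-\theta)f''(\theta X)\,d\theta\Big]=\tfrac12EX^2\;Ef''(X^\flat), \tag{2.4}
$$
where $X^\flat$ is a square-biased version of $X$ times an independent factor in $[0,1]$. Also,
$$
\tfrac12E\big[f(\xi)-f(-\xi)\big]=\tfrac14E\Big[\xi^3\int_{-1}^1(1-|\theta|)^2f'''(\theta\xi)\,d\theta\Big]. \tag{2.5}
$$
The right side is at most $\frac16E|\xi|^3\,E|f'''(\xi^\sharp)|$ in absolute value, where $\xi^\sharp$ is an $|x|^3$-biased version of $\xi$ times an independent factor in $[-1,1]$. The normalizing constants in these biasings are at least $1/3$. Hence $\xi^*$, $\xi^\flat$, $(\xi^*)^\flat$ and $\xi^\sharp$ are sub-Gaussian with a constant depending only on $K$.

The first interpolation is the usual Gaussian one; compare Chatterjee (2006). Let $H_\tau=\sqrt\tau H+\sqrt{1-\tau}\,G$, with $G$ independent of $H$. Applying (2.3) to $\xi_\alpha$ and to $\zeta_\alpha$ gives
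$$
\frac{d}{d\tau}EF(H_\tau)=\frac12\sum_\alpha S_\alpha\big\{E\partial_\alpha^2F(H_\tau^{\alpha})-E\partial_\alpha^2F(H_\tau)\big\}, \tag{2.6}
$$
where $H_\tau^\alpha$ has $\xi_\alpha^*$ in place of $\xi_\alpha$. We use (2.6) only when the off-diagonal entries are symmetric.

The second interpolation removes that restriction. For $\eta\in[-1,1]^N$, form $H^\eta$ by multiplying each $H_{ij}$, $i<j$, by an independent random sign with mean $\eta_i\eta_j$. Then $H^0$ has symmetric off-diagonal entries. If $\eta\in\{-1,1\}^N$, then $H^\eta$ is conjugate to $H$ by a diagonal sign matrix, so it has the same spectrum.

Put $\Psi_F(\eta)=EF(H^\eta)$. This function is affine in each of the means $\eta_i\eta_j$. Therefore
$$
\frac{\partial^2\Psi_F}{\partial\eta_i^2}=\sum_{\substack{j,k\ne i\\ j\ne k}}\eta_j\eta_k\,E\big[D_{ij}D_{ik}F(H^\eta)\big], \tag{2.7}
$$
where $D_\alpha F$ is half the difference between the values of $F$ with entry $\alpha$ set to $H_\alpha$ and to $-H_\alpha$.

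Let $\eta_1(t),\dots,\eta_N(t)$ be independent Brownian motions, independent of everything else, started at $0$ and stopped at $\pm1$. By Itô's formula,
$$
\frac d{dt}E\Psi_F(\eta(t))=\frac12\sum_iE\Big[\mathbf 1(|\eta_i(t)|<1)\frac{\partial^2\Psi_F}{\partial\eta_i^2}(\eta(t))\Big]. \tag{2.8}
$$
Along this path the third moments occur only in pairs. The cancellation plays the role of the expansion in unmatched indices in Erdős, Yau and Yin (2012) and Schnelli and Xu (2022). Martingales driven to the corners of the cube are familiar from Boolean analysis; see Chattopadhyay, Hatami, Hosseini and Lovett (2019).

## 3. A Cramér-type comparison theorem

Assume (2.1) and (2.2). Assume also that for every $i$ there is a vector $\varphi$ with positive coordinates such that
$$
\sum_j\frac{S_{ij}^2}{\varphi_j}\le1,\qquad \sum_j\varphi_j\le K,\qquad \sum_j\frac{((S\varphi)_j-\varphi_j)^2}{\varphi_j}\le\frac1{500}. \tag{3.1}
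$$
Put
$$
\kappa=\log N,\qquad \Delta=\kappa^6/W,\qquad \lambda(A)=\max\{\lambda_1(A),0\},
$$
and assume $W\ge\kappa^6$. The truncation at $0$ is a convenience, and has no effect when the diagonal vanishes. Call $w:\mathbb R\to(0,\infty)$ a *weight* if $|\log w(u)-\log w(v)|\le|u-v|/\Delta$ for all $u,v$.

**Theorem 3.1.** *There are constants $C$ and $N_0$, depending only on $K$, such that the following holds for $N\ge N_0$. If $w$ is a weight and $f$ is absolutely continuous with $|f'|\le w$, then*
$$
\big|Ef(\lambda(H))-Ef(\lambda(G))\big|\le C\Delta\,Ew(\lambda(G)). \tag{3.2}
$$

**Remark 3.1.** Condition (3.1) says that the random walk with transition matrix $S$ is low-dimensional. It holds for band matrices in dimensions at most three, as shown in Section 4.

**Corollary 3.1.** *Under the same assumptions, the following hold, with $O(1)$ bounded by a constant depending only on $K$.*

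(i) *The Wasserstein distance between the laws of $\lambda(H)$ and $\lambda(G)$ is at most $C\Delta$.*

(ii) *For $|s|\le1/\Delta$, we have $Ee^{s\lambda(H)}/Ee^{s\lambda(G)}=1+O(1)|s|\Delta$.*

(iii) *Let $L$ be an independent standard logistic variable. For all $r\ge\Delta$ and all real $y$,*
$$
\frac{P(\lambda(H)+rL>y)}{P(\lambda(G)+rL>y)}=1+O(1)\frac{\Delta}{r},
$$
*and likewise for the lower tails.*

(iv) *For all real $y$,*
$$
|P(\lambda(H)>y)-P(\lambda(G)>y)|\le C\,Ee^{-|\lambda(G)-y|/\Delta}.
$$

**Remark 3.2.** Part (iv) gives a ratio bound without smoothing wherever the Gaussian tail is regular. Suppose $0<h\le1/(2\Delta)$ and
$$
P(|\lambda(G)-y|\le u)\le(e^{hu}-1)P(\lambda(G)>y)\qquad\text{for all }u>0.
$$
Integrating against $\Delta^{-1}e^{-u/\Delta}\,du$ gives $P(\lambda(H)>y)/P(\lambda(G)>y)=1+O(1)h\Delta$. We do not verify this regularity here.

The next theorem concerns several eigenvalues at once. In it, $N\to\infty$ with $K$ fixed.

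**Theorem 3.2.** *Fix $k$, and let $E_N$ and $\rho_N\ge\kappa^{13}/W$ be deterministic. If one of the vectors*
$$
\rho_N^{-1}\big(\lambda_j(H)-E_N\big)_{j\le k},\qquad \rho_N^{-1}\big(\lambda_j(G)-E_N\big)_{j\le k}
$$
*converges in distribution, then so does the other, to the same limit.*

**Remark 3.3.** The fourth cumulant is expected to move the edge by an amount of order $1/W$, in line with the shift found for sparse matrices by Lee and Schnelli (2018). So $\Delta$ should be optimal apart from the logarithms, although we do not prove this. Some bound on the slope of $\log w$ is necessary, since large deviations are not universal [Cook, Ducatez and Guionnet (2023)].

## 4. Applications

Throughout this section the $\xi_{ij}$ satisfy (2.2). They need not be symmetric or identically distributed. The first two propositions are proved in Section 6.5.

### 4.1. Periodic band matrices in dimension at most three

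Index the matrix by $(\mathbb Z/n\mathbb Z)^d$, so that $N=n^d$. Let $\nu$ be a symmetric probability mass function on $\mathbb Z^d$, and put $S_{ij}=\sum_{x\equiv j-i}\nu(x)$. Suppose that for some $b\ge1$,
$$
\max_{i,j}S_{ij}\le1/W,\qquad b^d\le K_0W,\qquad \sum_x\nu(x)e^{|x|/b}\le K_0 .
$$

**Proposition 4.1.** *If $d\le3$, then (3.1) holds with a constant depending only on $K_0$. Hence the results of Section 3 apply whenever $W\ge(\log N)^6$, and $\Delta\le K_0(\log N)^6/b^d$.*

### 4.2. Inhomogeneous bands in dimension one

In dimension one, translation invariance is not needed.

**Proposition 4.2.** *Let $S$ be indexed by an interval or a cycle and satisfy (2.1). Suppose $S_{ij}=0$ whenever $\operatorname{dist}(i,j)>b$, where $1\le b\le K_0W$. Then (3.1) holds with a constant depending only on $K_0$.*

### 4.3. The Tracy–Widom law

Return to the matrix of the Introduction, for which $W=2b$.

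**Proposition 4.3.** *If $b/N^{5/6}\to\infty$, then (1.1) holds for all entries satisfying (2.2) with $K$ fixed.*

*Proof.* Proposition 4.2 gives (3.1), and $N^{-2/3}\ge\kappa^{13}/W$ for large $N$. Apply Theorem 3.2 with $E_N=2$ and $\rho_N=N^{-2/3}$. It carries Sodin's limit (1.1) from uniform signs to $G$, and then from $G$ to $H$. ∎

For example, join each pair of points within distance $b$ independently, with a fixed probability $p\in(0,1)$. Proposition 4.3 applies to the centered and normalized adjacency matrix, whose entries are skewed unless $p=1/2$.

### 4.4. Critical and narrow bands

For the same model with $b=O(N^{5/6})$, the edge lives on the scale $b^{-4/5}$. Proposition 4.2, Corollary 3.1(i) and Theorem 3.2 immediately give the following.

**Proposition 4.4.** *If $2b\ge(\log N)^6$, the Wasserstein distance between the laws of $b^{4/5}\lambda_1(H)$ and $b^{4/5}\lambda_1(G)$ is at most $C(\log N)^6b^{-1/5}$. Moreover, any joint limit law of the top $k$ eigenvalues, on any scale at least $(\log N)^{13}/b$, is the same for all entry distributions.*

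**Remark 4.1.** Proposition 4.4 reduces the narrow-band problem to the Gaussian case. It does not identify the Gaussian limit.

## 5. Preliminary lemmas

From now on $N$ is large, and $c,C$ are positive constants depending only on $K$. Since $K\ge1$, the number $\varepsilon=1/(1000K)$ is at most $1/1000$. Put
$$
\ell=a\kappa/W,
$$
where $a=a(K)$ is a large constant fixed in Lemma 5.1. For large $N$ we have $\ell\kappa\le\Delta\le1$.

Let $\mathcal H$ be the class of symmetric matrices with independent entries $\sqrt{S_{ij}}\,\xi_{ij}$, $i\le j$, such that

- $Ee^{\xi_{ij}^2/K_1^2}\le2$ for all $i,j$;
- all but at most two of the $\xi_{ij}$ have mean $0$ and variance $1$.

We choose $K_1=K_1(K)$ so that $\mathcal H$ contains all the interpolated matrices of Section 2, also after one or two entries have been replaced by biased versions.

We use the Hanson–Wright inequality [Rudelson and Vershynin (2013), Theorem 1.1]. If $X$ has independent centered coordinates with sub-Gaussian constant $K_1$, then
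$$
P\big(|X^TQX-EX^TQX|>u\big)\le2\exp\big(-c\min\{u^2/\|Q\|_{HS}^2,\ u/\|Q\|\}\big).
$$

The first lemma concerns the addition of one row. It is in the spirit of the barrier method of Srivastava and Vershynin (2013). Fix $H\in\mathcal H$ and an index $i$. Let $M$ be $H$ with row and column $i$ deleted, let $h=(H_{ji})_{j\ne i}$, and let $\mu=\lambda(M)\le\lambda(H)$. For $z>\mu$, put
$$
q(z)=h^T(z-M)^{-1}h,\qquad \bar q(z)=\sum_{j\ne i}S_{ij}\big((z-M)^{-1}\big)_{jj}.
$$
Both functions are nonincreasing and vanish at infinity, and $\bar q(z)\le1/(z-\mu)$. Define
$$
z_i=\min\{z\ge\max(\mu+\ell,\,1.9):\ \bar q(z)\le3/2\},\qquad \gamma_i=z_i-\mu .
$$
These depend only on $M$. Since $\mu\ge0$, we have $\ell\le\gamma_i\le2$. Let
$$
\mathcal A_i=\Big\{|H_{ii}|+\sup_{z\ge z_i}|q(z)-\bar q(z)|\le\varepsilon/2\Big\}.
$$

**Lemma 5.1.** *If $a$ is large enough, then for every weight $w$,*
$$
E[w(\lambda(H))\mid M]\ge\tfrac12w(\mu)e^{-\gamma_i/\Delta}, \tag{5.1}
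$$
$$
E[w(\lambda(H))\mathbf 1(\mathcal A_i^c)\mid M]\le N^{-11}E[w(\lambda(H))\mid M]. \tag{5.2}
$$

*Proof.* All probabilities are conditional on $M$. We first show that for fixed $\delta\in(0,1)$ and $t\ge\gamma_i$,
$$
P\big(|q(\mu+t)-\bar q(\mu+t)|>\delta\big)\le C_\delta e^{-c_\delta Wt}. \tag{5.3}
$$
We have $q=X^TQX$, where $X=(\xi_{ji})_{j\ne i}$ and $Q$ is positive semidefinite, with $\|Q\|\le1/(Wt)$ and $\operatorname{tr}Q=\bar q\le3/2$. Thus $\|Q\|_{HS}^2\le3/(2Wt)$.

Write $X=X'+X''$, where $X''$ carries the at most two exceptional coordinates. The Hanson–Wright inequality applies to $q'=X'^TQX'$, whose mean is within $2/(Wt)\le2/(a\kappa)$ of $\bar q$. Also $q''=X''^TQX''\le|X''|^2/(Wt)$, so $P(q''>u)\le4e^{-cuWt}$. Since $|q-q'|\le2\sqrt{q'q''}+q''$, (5.3) follows.

Divide $[z_i,\infty]$ into at most $12/\varepsilon+1$ intervals, on each of which $\bar q$ varies by at most $\varepsilon/8$. Apply (5.3) with $\delta=\varepsilon/8$ at the endpoints, and use the monotonicity of $q$. Together with $P(|H_{ii}|>\varepsilon/4)\le2e^{-cW}$ and $\gamma_i\le2$, this gives
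$$
P(\mathcal A_i^c)\le Ce^{-cW\gamma_i}. \tag{5.4}
$$

Now let $t\ge\gamma_i$, so that $\mu+t\ge1.9+t-\gamma_i$. If $q(\mu+t)\le1.7$ and $H_{ii}\le0.1+t-\gamma_i$, then the Schur complement $\mu+t-H_{ii}-q(\mu+t)$ is positive, and so $\lambda(H)<\mu+t$. Since $(0.1+t-\gamma_i)^2\ge ct$, we obtain
$$
P(\lambda(H)-\mu>t)\le Ce^{-cWt},\qquad t\ge\gamma_i. \tag{5.5}
$$
Taking $t=\gamma_i$ proves (5.1).

Because $1/\Delta=W/\kappa^6$, (5.5) also gives $Ew(\lambda(H))^2\le Cw(\mu)^2e^{2\gamma_i/\Delta}$. By Cauchy–Schwarz, (5.4) and (5.1),
$$
E[w(\lambda(H))\mathbf 1(\mathcal A_i^c)]\le Ce^{2\gamma_i/\Delta-cW\gamma_i/2}\,Ew(\lambda(H))\le Ce^{-ca\kappa/4}\,Ew(\lambda(H)).
$$
The constants do not depend on $a$, so (5.2) holds for large $a$. ∎

The second lemma replaces the local law. Its proof combines the continuity argument of Erdős, Schlein and Yau (2009) with the test-function method for Liouville theorems [Mitidieri and Pohozaev (2001)]. Put $\mathcal A(H)=\bigcap_i\mathcal A_i$.

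**Lemma 5.2.** *Let $H\in\mathcal H$ and let $w$ be a weight. Then*
$$
E[w(\lambda(H))\mathbf 1(\mathcal A(H)^c)]\le N^{-10}Ew(\lambda(H)). \tag{5.6}
$$
*On $\mathcal A(H)$,*
$$
\lambda_1(H)>1.9\qquad\text{and}\qquad\max_j\big((\lambda_1(H)+\ell-H)^{-1}\big)_{jj}\le3. \tag{5.7}
$$
*If $H'\in\mathcal H$ has the same minor $M$ at some index $i$, and $\mathcal E$ is an event independent of $M$, then*
$$
E[w(\lambda(H'))\mathbf 1(\mathcal E)]\le C\big(P(\mathcal E)+N^{-10}\big)Ew(\lambda(H)). \tag{5.8}
$$

*Proof.* Summing (5.2) over $i$ gives (5.6).

Now work on $\mathcal A(H)$ and write $\lambda=\lambda(H)$. For $z>\lambda$, let $R=(z-H)^{-1}$, $m_j=R_{jj}>0$ and $x=Sm$. Each $x_j(z)$ is continuous and decreases to $0$. Define
$$
z_*=\min\{z\ge\max(\lambda+\ell,\,1.9):\ \max_jx_j(z)\le3/2\}.
$$
For each $i$ and $z\ge\lambda+\ell$, the Schur complement formulas give $1/m_i=z-H_{ii}-q(z)$ and
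$$
0\le x_i(z)-\bar q(z)=\sum_jS_{ij}\frac{R_{ij}^2}{R_{ii}}\le\frac{\|R\|}{W}\le\frac1{a\kappa}\le\frac\varepsilon2 .
$$
In particular $z_*\ge z_i$ for every $i$. Hence
$$
|1/m_j+x_j-z|\le\varepsilon\qquad\text{for all }j\text{ and all }z\ge z_*. \tag{5.9}
$$
Sum (5.9) over $j$. Since $\sum x_j=\sum m_j$ and $m_j+1/m_j\ge2$, we get $z_*\ge2-\varepsilon$. Then (5.9) gives $m_j(z_*)\le1/(1/2-2\varepsilon)\le3$.

We claim that $\max_jx_j(z_*)\le1.2$. Suppose first that $z_*>2+2\varepsilon$. If $\max_jx_j(z)=1$ for some $z\ge z_*$, then (5.9) gives $m_j<1$ for all $j$. This forces $\max_jx_j<1$, a contradiction. By continuity from $z=\infty$, we have $\max_jx_j(z_*)<1$.

Suppose next that $z_*\le2+2\varepsilon$, and put $u_j=m_j(z_*)-1$. The identity $1/m_j=1-u_j+u_j^2/m_j$ and (5.9) give
$$
u_j^2/3\le u_j-(Su)_j+3\varepsilon .
$$
Fix $i$, take $\varphi$ from (3.1), and let $U=\sum_j\varphi_ju_j^2$. Multiply the last inequality by $\varphi_j$ and sum. By the symmetry of $S$ and Cauchy–Schwarz,
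$$
\frac U3\le\sum_ju_j\big(\varphi_j-(S\varphi)_j\big)+3\varepsilon K\le\sqrt{\frac U{500}}+3\varepsilon K\le\frac U6+\frac3{1000}+3\varepsilon K .
$$
So $U\le0.036$. The first condition in (3.1) now gives $(x_i-1)^2=(Su)_i^2\le U<0.04$. This proves the claim.

Since $\max_jx_j(z_*)<3/2$ and $z_*>1.9$, minimality forces $z_*=\lambda+\ell$. This proves (5.7).

We also record that, on $\mathcal A(H)$,
$$
0\le\lambda-\mu\le\gamma_i\le4\ell . \tag{5.10}
$$
Indeed, $H_{ii}+q(z_i)\le3/2+\varepsilon<z_i$, so $z_i>\lambda>1.9$. Thus either $\gamma_i=\ell$ or $\bar q(z_i)=3/2$. In the second case,
$$
3/2\le(1+\ell/\gamma_i)\,\bar q(z_i+\ell)\le(1+\ell/\gamma_i)\,x_i(z_*)\le1.2\,(1+\ell/\gamma_i),
$$
so again $\gamma_i\le4\ell$.

Finally, apply (5.6) and (5.10) to $H'$. Since $\ell\le\Delta$,
$$
E[w(\lambda(H'))\mathbf 1(\mathcal E)]\le CP(\mathcal E)\,E[w(\mu)\mathbf 1(\gamma_i\le4\ell)]+N^{-10}Ew(\lambda(H')).
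$$
By (5.1), the first expectation on the right is at most $CEw(\lambda(H))$. Taking $\mathcal E$ to be the whole space shows that $Ew(\lambda(H'))\le CEw(\lambda(H))$. Substituting this back proves (5.8). ∎

We next describe the test functions. Let $\psi(u)=1/(1+e^{-u})$ and fix $0<\sigma\le1/\ell$. We use statistics $Y$ of two kinds, each with a parameter $\Lambda$:

- **(E)** $g(u)=e^{\sigma u}$, $\ Y(A)=\operatorname{tr}g(A)$, $\ \Lambda=\kappa$;
- **(F)** $g(u)=\psi(\sigma(u-E))$, $\ Y(A)=1+\operatorname{tr}g(A)$, $\ \Lambda=\kappa^2$.

In both cases $|(\log g)'|\le\sigma$ and $|g^{(r)}|\le C_r\sigma^rg$.

Let $Y_1,\dots,Y_J$ be of the same kind, with the same $\sigma$. Constants may now also depend on $J$. Put
$$
p_j(A)=\frac1N+\sum_{l=1}^J\frac{g_l(A)_{jj}}{Y_l(A)},\qquad p_I=\sum_{j\in I}p_j,\qquad\text{so that}\quad\sum_jp_j\le J+1 .
$$
Call $F=\Phi(\log Y_1,\dots,\log Y_J)$ *$w$-admissible* if $\Phi$ is smooth and its partial derivatives of orders $1$ to $6$, evaluated at any matrix $A$, satisfy two conditions:

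- they are bounded by $w(\lambda(A))/\sigma$;
- for kind (F), they vanish unless $\lambda_1(A)\le\min_lE_l+\Lambda/\sigma$.

Below, $I$ is a set of at most three indices. The symbol $\partial^m$ denotes any $m$-th derivative, $1\le m\le6$, in symmetric directions of norm at most $1$ supported on $I\times I$.

**Lemma 5.3.** *If $F$ is $w$-admissible, then $|\partial^mF(A)|\le CN^5w(\lambda(A))$ for all $A$. Suppose in addition that $((\lambda_1(A)+\ell-A)^{-1})_{jj}\le9$ for $j\in I$ and, for kind (F), that $\lambda_1(A)\le\min_lE_l+2\Lambda/\sigma$. Then*
$$
|\partial^mF(A)|\le C\Lambda^{m-1}w(\lambda(A))\,p_I(A),\qquad|\partial p_I(A)|\le C\Lambda\,p_I(A). \tag{5.11}
$$

*Proof.* Consider one statistic $Y$. For $g_*=g$ or $g_*=g'/\sigma$, the divided differences satisfy
$$
|g_*[u_1,\dots,u_m]|\le C\sigma^{m-1}\sum_{l}g(u_l)\prod_{l'\ne l}\frac1{1+\sigma|u_l-u_{l'}|}. \tag{5.12}
$$
If the nodes have diameter $D\le1/\sigma$, this follows from the mean value theorem. Otherwise apply the recursion for divided differences to the two extreme nodes, and use induction on $m$ together with $1/D\le2\sigma/(1+\sigma|u_l-u_{l'}|)$.

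Let $v_k$ be orthonormal eigenvectors of $A$. Put $\omega_k=\sum_{j\in I}v_k(j)^2$ and $t_k=\sigma(\lambda_1-\lambda_k)$. By the Daleckii–Krein formula, $\partial^mY$ is a sum of $(m-1)!$ terms of the form
$$
\sum_{k_1,\dots,k_m}g'[\lambda_{k_1},\dots,\lambda_{k_m}]\prod_{l=1}^m v_{k_{l-1}}^TB_lv_{k_l},\qquad k_0=k_m,
$$
where the $B_l$ are the directions in some order. Likewise
$$
\partial g(A)_{jj}=\sum_{k,k'}g[\lambda_k,\lambda_{k'}]\,v_k(j)v_{k'}(j)\,v_k^TBv_{k'}.
$$
Since $|v_k^TBv_{k'}|\le\sqrt{\omega_k\omega_{k'}}$, (5.12) gives $|\partial^mY|\le C\sigma\Gamma_m$ and $|\partial g(A)_{jj}|\le C\Gamma_2$ for $j\in I$, where
$$
\Gamma_m=\sum_k\omega_kg(\lambda_k)\Big(\sum_{k'}\frac{\sigma\omega_{k'}}{1+|t_k-t_{k'}|}\Big)^{m-1}.
$$
We have $\sum\omega_k\le3$ and $g(\lambda_k)\le Y$, so $|\partial^mY|/Y\le C\sigma^m$. As $\sigma\le N$, the chain rule proves the first assertion.

Under the additional hypotheses, $1/\sigma\ge\ell$ gives
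$$
\sum_k\frac{\sigma\omega_k}{1+t_k}=\sum_{j\in I}\big((\lambda_1+\sigma^{-1}-A)^{-1}\big)_{jj}\le27 .
$$
Since $1+t_{k'}\le(1+t_k)(1+|t_k-t_{k'}|)$, it follows that
$$
\Gamma_m\le C\sum_k\omega_kg(\lambda_k)(1+t_k)^{m-1}.
$$
For both kinds of statistic, $g(\lambda_k)/Y\le\min(1,e^{2\Lambda-t_k})$. When $t_k>6\Lambda$, this gives $g(\lambda_k)(1+t_k)^m/Y\le C/N$. Splitting the sum at $t_k=6\Lambda$, we obtain the two bounds
$$
\frac{\Gamma_m}{Y}\le C\Lambda^{m-1}p_I,\qquad \frac{\sigma\Gamma_m}{Y}\le C\Lambda^m\sum_k\frac{\sigma\omega_k}{1+t_k}\le C\Lambda^m .
$$
Each term of $\partial^mF$ is a derivative of $\Phi$ times a product of factors $\partial^{m_r}Y_l/Y_l$ with $\sum m_r=m$. Use the first bound for one factor and the second for the others. This gives the first inequality in (5.11). The second follows from the quotient rule in the same way. ∎

The last lemma bounds the derivatives at a perturbed matrix in terms of the unperturbed one. This is what allows the $p_j$ to be summed.

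**Lemma 5.4.** *Let $H,H'\in\mathcal H$ agree except at the positions $(i,j)$, $(i,k)$ and their transposes. Suppose that their $i$th rows are jointly independent of the common minor, and put $I=\{i,j,k\}$. If $w$ is a weight and $F$ is $w$-admissible, then*
$$
E|\partial^mF(H')|\le C\Lambda^{m-1}E\big[w(\lambda(H))\,p_I(H)\big].
$$

*Proof.* Let $V=H-H'$ and $\mathcal G=\mathcal A(H')\cap\{\|V\|\le1/\Lambda\}$. We have
$$
P(\|V\|>1/\Lambda)\le Ce^{-cW/\Lambda^2}\le Ce^{-c\kappa^2}\le N^{-10}.
$$
By (5.6), (5.8) and the first part of Lemma 5.3, the contribution of $\mathcal G^c$ is at most $CN^{-5}Ew(\lambda(H))$. This suffices because $p_I\ge1/N$.

On $\mathcal G$, put $z=\lambda_1(H')+\ell$ and $R=(z-H')^{-1}$. By (5.7),
$$
\|R^{1/2}VR^{1/2}\|\le\|V\|\sum_{l\in I}R_{ll}\le9/\Lambda\le1/2 .
$$
So for $A_t=H'+tV$, $0\le t\le1$,
$$
\tfrac12(z-H')\preceq z-A_t\preceq\tfrac32(z-H').
$$
It follows that $|\lambda_1(A_t)-\lambda_1(H')|\le\ell/2$. Hence $\lambda_1(A_t)+\ell-A_t\succeq\frac23(z-A_t)\succeq\frac13(z-H')$. The diagonal entries of $(\lambda_1(A_t)+\ell-A_t)^{-1}$ are therefore at most $9$.

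For kind (F) we may assume $\lambda_1(H')\le\min_lE_l+\Lambda/\sigma$, since otherwise $\partial^mF(H')=0$. Thus (5.11) holds at every $A_t$. Its second inequality gives $p_I(H')\le e^{C\Lambda\|V\|}p_I(H)\le Cp_I(H)$. Also $w(\lambda(H'))\le Cw(\lambda(H))$. The first inequality in (5.11), applied at $H'$, completes the proof. ∎

## 6. Proofs of results

### 6.1. The differential inequality

Define a path $H(t)$, $t\ge0$, by
$$
H(t)=\sqrt t\,H^0+\sqrt{1-t}\,G\quad(0\le t\le1),\qquad H(t)=H^{\eta(t-1)}\quad(t\ge1).
$$
Then $H(0)=G$, and $EF(H(t))\to EF(H)$ as $t\to\infty$. Put $\beta(t)=\min(1,Ne^{1-t})$, so that $\int_0^\infty\beta=\kappa+2$. We show that for every weight $w$ and every $w$-admissible $F$,
$$
\Big|\frac d{dt}EF(H(t))\Big|\le\frac{C\Lambda^5}{W}\,\beta(t)\,Ew(\lambda(H(t))). \tag{6.1}
$$

Let $t<1$, and use (2.6) with $H^0$ in place of $H$. For off-diagonal $\alpha$, both $\xi_\alpha$ and $\xi_\alpha^*$ are symmetric, hence centered. Apply (2.4) to each of them, with the function $x\mapsto E[\partial_\alpha^2F\mid\xi_\alpha=x]$. The values at $0$ cancel. What remains is a sum of two terms, each at most $CS_\alpha^2E|\partial_\alpha^4F(H')|$, where $H'\in\mathcal H$ differs from $H(t)$ only at $\alpha$.

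For diagonal $\alpha$, bound the two second derivatives in (2.6) separately. Lemma 5.4 then gives
$$
\Big|\frac d{dt}EF(H(t))\Big|\le C\Lambda^3E\Big[w\Big(\sum_{i<j}S_{ij}^2(p_i+p_j)+\sum_iS_{ii}p_i\Big)\Big]\le\frac{C\Lambda^3}{W}Ew,
$$
where $w$ and the $p_j$ are evaluated at $H(t)$.

Now let $t>1$. Fix $\eta$ and write $\Psi_w(\eta)=Ew(\lambda(H^\eta))$. In (2.7), apply (2.5) in both variables and then use Lemma 5.4 with $m=6$. Since $(S_{ij}S_{ik})^{3/2}\le S_{ij}S_{ik}/W$,
$$
\Big|\frac{\partial^2\Psi_F}{\partial\eta_i^2}\Big|\le\frac{C\Lambda^5}{W}\sum_{j,k}S_{ij}S_{ik}\,E\big[w\,(p_i+p_j+p_k)\big], \tag{6.2}
$$
with $w$ and $p$ evaluated at $H^\eta$. The matrix $S$ is doubly stochastic and $\sum p_j\le J+1$. So the sum of (6.2) over $i$ is at most $C\Lambda^5W^{-1}\Psi_w(\eta)$. By (2.8), this proves (6.1) with $1$ in place of $\beta(t)$.

For the other bound, note that (6.2) is also at most $C\Lambda^5W^{-1}\Psi_w(\eta)$ for each single $i$. Changing $\eta_i$ affects only row and column $i$. By (5.8), it changes $\Psi_w$ by at most a constant factor. Replacing $\eta_i(s)$ by an independent copy, we get
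$$
E\big[\mathbf 1(|\eta_i(s)|<1)\Psi_w(\eta(s))\big]\le CP(|\eta_i(s)|<1)\,E\Psi_w(\eta(s))\le Ce^{-s}E\Psi_w(\eta(s)).
$$
The last step uses the exit-time bound $P(|\eta_i(s)|<1)\le Ce^{-\pi^2s/8}$. Summing over $i$ with $s=t-1$ completes the proof of (6.1).

### 6.2. Proof of Theorem 3.1

Take kind (E) with $\sigma=1/\ell$ and $J=1$. The function $T(A)=\ell\log\operatorname{tr}e^{A/\ell}$ satisfies
$$
0\le T(A)-\lambda_1(A)\le\ell\kappa\le\Delta .
$$
Let $\hat f$ be the convolution of $u\mapsto f(u^+)$ with a smooth probability density $\ell^{-1}\varrho(\cdot/\ell)$, where $\varrho$ is fixed and supported in $[-1,1]$. Since $|f'|\le w$ and $\ell\le\Delta$,
$$
|\hat f(u)-f(u^+)|\le C\ell\,w(u^+),\qquad|\hat f^{(r)}(u)|\le C\ell^{1-r}w(u^+)\quad(1\le r\le6).
$$
Therefore $F=\hat f(T)$ is $Cw$-admissible, and
$$
|F(A)-f(\lambda(A))|\le C\Delta\,w(\lambda(A)). \tag{6.3}
$$

We first apply the construction to the weight itself. The function $\Delta w$ satisfies $|(\Delta w)'|\le w$. Let $F_0$ be the test function it produces. Then $F_0(A)$ lies between two positive constant multiples of $\Delta w(\lambda(A))$. With $\Lambda=\kappa$, (6.1) becomes the closed inequality
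$$
\Big|\frac d{dt}EF_0(H(t))\Big|\le\frac{C\kappa^5}{W\Delta}\,\beta(t)\,EF_0(H(t))=\frac{C\beta(t)}{\kappa}\,EF_0(H(t)).
$$
Since $\int\beta=\kappa+2$, Gronwall's inequality gives
$$
Ew(\lambda(H(t)))\le CEw(\lambda(G))\quad\text{for all }t,\qquad Ew(\lambda(H))\le CEw(\lambda(G)). \tag{6.4}
$$

Now apply (6.1) to $F$ and insert (6.4). Integrating over $t$ gives
$$
|EF(H)-EF(G)|\le C\kappa^6W^{-1}Ew(\lambda(G)).
$$
Together with (6.3) and (6.4), this proves (3.2). ∎

### 6.3. Proof of Corollary 3.1

For (i), take $w=1$.

If $w>0$ and $\log w$ is $s$-Lipschitz with $0<s\le1/\Delta$, then Theorem 3.1 with $f=w/s$ gives
$$
Ew(\lambda(H))/Ew(\lambda(G))=1+O(1)s\Delta .
$$
The choices $w(u)=e^{\pm su}$ and $w(u)=\psi(\pm(u-y)/r)$ give (ii) and (iii).

For (iv), take $w(u)=e^{-|u-y|/\Delta}$ and $f(u)=\Delta\psi((u-y)/\Delta)$. Then $|f'|\le w$ and $|\mathbf 1(u>y)-f(u)/\Delta|\le w(u)$. The claim follows from (3.2) and (6.4). ∎

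### 6.4. Proof of Theorem 3.2

Fix real numbers $y_1,\dots,y_k$ and $y_0>\max_jy_j$. Constants in this proof may depend on $k$. Put
$$
\sigma=\kappa^{3/2}/\rho_N,\qquad e_j=E_N+\rho_Ny_j,\qquad \mathcal N_j(A)=\operatorname{tr}\psi(\sigma(A-e_j)).
$$
For large $N$ we have $\sigma\le1/\ell$, and each $1+\mathcal N_j$ is a statistic of kind (F). Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/3,\infty)$. Define
$$
F=(1-\chi(\mathcal N_0))\prod_{j=1}^k\chi(\mathcal N_j-j+1).
$$
As a function of the variables $\log(1+\mathcal N_j)$, $F$ has bounded derivatives. They vanish unless $\mathcal N_0\le1/3$. In that case $\lambda_1<e_0\le\min_je_j+\kappa^2/\sigma$ for large $N$. So $F$ is admissible for a constant weight $w=C\sigma$. Integrating (6.1) with $\Lambda=\kappa^2$ gives
$$
|EF(H)-EF(G)|\le\frac{C\sigma\kappa^{11}}{W}\le C\kappa^{-1/2}\to0. \tag{6.5}
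$$

Let $\delta=2\kappa/\sigma=o(\rho_N)$. An eigenvalue at most $e_j-\delta$ contributes at most $N^{-2}$ to $\mathcal N_j$. One above $e_j+\delta$ contributes at least $1-N^{-2}$. Hence
$$
\mathbf 1\big(\lambda_1\le e_0-\delta,\ \lambda_j>e_j+\delta\ \ \forall j\le k\big)\le F\le\mathbf 1\big(\lambda_1<e_0,\ \lambda_j>e_j-\delta\ \ \forall j\le k\big). \tag{6.6}
$$

Suppose one of the two rescaled vectors converges to $X$, and let $X^{(N)}$ be the other. Apply (6.5) and (6.6) at thresholds close to $y_0,\dots,y_k$. This gives
$$
P\big(X^{(N)}_1<y_0,\ X^{(N)}_j>y_j\ \ \forall j\big)\to P\big(X_1<y_0,\ X_j>y_j\ \ \forall j\big)
$$
whenever no threshold is an atom of the relevant marginal of $X$. The coordinates are ordered, so letting $y_0\to\infty$ and $y_j\to-\infty$ shows that $X^{(N)}$ is tight. Letting only $y_0\to\infty$ then shows that the joint survival functions converge. ∎

### 6.5. Proofs of Propositions 4.1 and 4.2

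For Proposition 4.1, let $\theta(x)=\exp(-\sqrt{1+|x|^2})$ on $\mathbb R^d$. It satisfies $\theta(x+y)\le e^{|y|}\theta(x)$ and $\|\nabla^2\theta\|\le C\theta$. Fix $i$ and $r\ge2$, and put
$$
\varphi_j=\frac{eK_0}{W}\sum_{x\equiv j-i}\theta\Big(\frac x{rb}\Big).
$$
Since $S_{ij}\le1/W$ and $\theta(x)\ge e^{-1-|x|}$,
$$
\sum_j\frac{S_{ij}^2}{\varphi_j}\le\frac1{eK_0}\sum_x\frac{\nu(x)}{\theta(x/(rb))}\le1 .
$$
With constants depending only on $K_0$, we also have $\sum_j\varphi_j\le C(rb)^d/W\le Cr^d$. By the symmetry of $\nu$ and Taylor's formula,
$$
|(S\varphi)_j-\varphi_j|\le C\varphi_j\sum_x\nu(x)\Big(\frac{|x|}{rb}\Big)^2e^{|x|/(rb)}\le Cr^{-2}\varphi_j .
$$
The third sum in (3.1) is therefore at most $Cr^{d-4}$. For $d\le3$, this is below $1/500$ once $r$ is a large constant.

For Proposition 4.2, take $\varphi_j=eW^{-1}e^{-\operatorname{dist}(i,j)/(rb)}$ with $r\ge2$. Then $\varphi_j\ge1/W$ whenever $S_{ij}>0$, which gives the first condition in (3.1). Also $\sum_j\varphi_j\le Cr$ and $|(S\varphi)_j-\varphi_j|\le2\varphi_j/r$. The third sum is thus at most $C/r$, and we again take $r$ to be a large constant. ∎
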